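\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sin}{\Sigma_{\rm in}}
\newcommand{\Sout}{\Sigma_{\rm out}}
\newcommand{\gin}{\gamma_{\rm in}}
\newcommand{\gout}{\gamma_{\rm out}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Well-posedness of the heat equation in domains with degenerate topological transitions}
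\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the standard weak formulation of a linear parabolic Dirichlet problem in an evolving domain is well posed. The spatial dimension is arbitrary, and the space--time boundary is only required to be Lipschitz outside a set of zero capacity. We prove that a solution is fixed by freely prescribed $L^2$ data on the set of boundary points that are irregular for the backward heat equation. The usual initial condition therefore suffices if and only if the lateral part of this set has surface measure zero. For a $C^{1,1}$ level set function $\phi$ with regular value zero, and apart from a mild condition at the end times, this means that $\{\phi=0,\ \nabla_x\phi=0,\ \phi_t<0\}$ is a null set. Well-posedness follows for all isolated critical points and for every real-analytic level set function, with no nondegeneracy assumption. Examples show that it fails for general $C^\infty$ level set functions.
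\end{abstract}

\section{Introduction}

When a droplet pinches off, two bubbles coalesce, or a cavity opens in a solid, diffusion takes place in a region that cannot be pulled back to a fixed reference domain. At such an event the boundary typically moves with unbounded speed. We ask for which evolutions the standard weak formulation of a parabolic Dirichlet problem still determines its solution.

The variational theory in non-cylindrical domains goes back to Lions~\cite{Lions}. Existence needs little regularity~\cite{BDSS,SSSS}. Uniqueness is usually derived from some control on the motion of the boundary, such as a Lipschitz condition~\cite{Savare} or H\"older continuity in time with exponent $\frac12$~\cite{BHL}. For Lipschitz space--time domains, Calvo, Novaga and Orlandi~\cite{CNO} prove existence for nonlinear equations. Their uniqueness theorem requires bi-Lipschitz maps between nearby time slices, and they note that finitely many exceptional times can be admitted. Smooth space--time domains also fall under the theory of Fichera~\cite{Fichera,OlRad}, in which data are assigned to a part of the characteristic boundary.

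The work closest to ours is that of Olshanskii and Reusken~\cite{OR}. They consider domains $\Omega(t)=\{\phi(\cdot,t)<0\}\subset\R^d$, $d=2,3$, where $\phi$ is smooth and has a single spatial critical point on its zero level. This point is assumed to be nondegenerate, with $\phi_t\neq0$, and the creation or vanishing of a planar hole or of a void is excluded. Under these assumptions they prove well-posedness in the analogue $W$ of $L^2(H^1_0)\cap H^1(H^{-1})$, for every continuous bilinear form that satisfies a G{\aa}rding condition.

We keep their spaces and bilinear forms and replace the hypotheses on the transition by a necessary and sufficient condition. Our main result, Theorem~\ref{main}, concerns bounded open sets in $\R^{d+1}$, $d\ge1$, whose boundary is Lipschitz outside a set of zero capacity. It identifies an \emph{entrance boundary} $\Sin$ and shows that the problem with $L^2$ data on $\Sin$ is well posed. The set $\Sin$ may contain a nowhere dense part of the lateral boundary of positive measure, and then the initial condition alone does not determine the solution. For level set domains we obtain the following.
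\begin{itemize}
\item If $\phi\in C^{1,1}$ satisfies the mild condition \eqref{LS}, the problem of \cite{OR} is well posed if and only if the critical points with $\phi_t<0$ have surface measure zero (Theorem~\ref{levelset}).
\item It is well posed if $\phi$ is real analytic, or if $\phi\in C^1$ and the critical set has $\sigma$-finite $(d-1)$-dimensional measure (Corollary~\ref{cases}). This includes all isolated critical points, in particular holes and voids.
\item It can be ill posed for $\phi\in C^\infty$, even for a continuously expanding ball. The regularity $C^{1,1}$ in the first statement and, for $d\ge2$, the dimension $d-1$ in the second are optimal (Examples~\ref{ex1} and~\ref{ex2}).
\end{itemize}

As in \cite{Lions,OR}, the analysis rests on a cut-off near the boundary. Our cut-off is not a function of $\phi$. We build it from the Dirichlet resolvents of the time slices, so that a Caccioppoli inequality replaces normal forms and case-by-case Hardy estimates. Removing the cut-off leaves a boundary term, which we identify by a parabolic blow-up. The use of a boundary form to describe well-posed problems is familiar from abstract theory, see~\cite{ACE}. Our task is to compute this form.

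The capacity assumption cannot be dropped (Example~\ref{ex2}). Without it we only prove well-posedness in a certain closed subspace of $W$ (Lemma~\ref{anyQ}), and we have no geometric criterion for uniqueness.

Section~\ref{s:dom} describes the admissible domains, and Section~\ref{s:model} sets up the spaces and solution operators. Traces and integration by parts in $W$ are treated in Section~\ref{s:W}. Section~\ref{s:wp} contains the main theorem, its consequences, and the examples. Two proofs are deferred to appendices.

The operators $\nabla$, $\Div$ and $\Delta$ act in the space variables. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^{d+1})$, with a subscript for other domains. Lebesgue measure is $|\cdot|$, and $\cH^k$ is Euclidean Hausdorff measure.

\section{Domain evolution}\label{s:dom}

Let $d\ge1$ and let $\cQ\subset\R^d\times(t_0,T)$ be bounded and open, with slices $\Omega(t)=\{x: (x,t)\in\cQ\}$. We call a compact set $S\subset\R^{d+1}$ \emph{negligible} if there are $\eta_n\in C_c^\infty(\R^{d+1})$ with $0\le\eta_n\le1$, $\eta_n=1$ near $S$, and
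\begin{equation}\label{negl}
\partial_t\eta_n=\lambda_n+\Div F_n,\qquad \|\eta_n\|+\|\nabla\eta_n\|+\|F_n\|+\|\lambda_n\|_{L^1}\to0 .
\end{equation}
This expresses that $S$ has zero parabolic capacity, cf.~\cite{Pierre,DPP}. Only \eqref{negl} will be used.

\begin{lemma}\label{L:negl}
Finite unions of negligible sets are negligible. So are compact sets of $\sigma$-finite $\cH^{d-1}$ measure, and sets $K\times\{t\}$ with $K\subset\R^d$ compact and $|K|=0$.
\end{lemma}
\begin{proof}
For a union use $1-(1-\eta_n)(1-\eta_n')$ and the identity $(1-\eta')\Div F=\Div((1-\eta')F)+F\cdot\nabla\eta'$. A set of $\sigma$-finite $\cH^{d-1}$ measure has zero $2$-capacity in $\R^{d+1}$ \cite[Chapter~2]{HKM}. We can then take $\eta_n\to0$ in $H^1(\R^{d+1})$, with supports in a fixed ball, and $F_n=0$. For $K\times\{t\}$ take $\eta_n=\xi_n(x)\chi_n(t)$, where $\|\xi_n\|_{L^1}\to0$, $\|\chi_n'\|_{L^1}=2$, and $\supp\chi_n$ is so short that $\|\nabla\eta_n\|\le1/n$.
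\end{proof}

\begin{assumption}\label{A}
There is a negligible set $S$ such that near each point of $\partial\cQ\setminus S$ the set $\partial\cQ$ is the graph of a Lipschitz function, in suitable orthonormal coordinates of $\R^{d+1}$.
\end{assumption}

The domain may lie on one side or on both sides of the graph. Nothing is assumed about the number or the type of topological changes.

\subsection{Local coordinates}
A Lipschitz graph is also a Lipschitz graph with respect to all nearby directions. We may therefore use a direction $(w,1)$ with $w\in\R^d$. Thus each point of $\partial\cQ\setminus S$ has a neighborhood
\[
U=\{(y+tw,t): y\in B,\ t\in I\},\qquad U\cap S=\emptyset,
\]
with an open ball $B$ and a bounded open interval $I$, such that
\[
\partial\cQ\cap U=\{z(y):y\in B\},\qquad z(y):=(y+g(y)w,\,g(y)).
\]
Here $g:\R^d\to\R$ is Lipschitz and $g(\overline B)\subset I$. We call $U$ a \emph{chart}. Its \emph{sides} $U^+$ and $U^-$ are given by $t>g(y)$ and $t<g(y)$. Each side is contained in $\cQ$ or disjoint from it. The parabolic rescalings of $g$ are
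\[
g_{y,r}(\xi)=r^{-2}\big(g(y+r\xi)-g(y)\big).
\]
We call $y$ \emph{flat} if $g_{y,r}\to0$ locally in measure as $r\to0$. Almost everywhere, a one-sided condition is enough.

\begin{lemma}\label{L:flat}
Let $E$ be the set of all $y$ for which $\max\{g_{y,r},0\}\to0$ locally in measure. Then almost every $y\in E$ is flat.
\end{lemma}
\begin{proof}
Put $\omega(y,r)=\int_{B_2}\min\{1,\max\{g_{y,r},0\}\}\,d\xi$. This function is continuous, and $E$ is the set where $\omega(y,r)\to0$. By Egorov's theorem it suffices to consider a density point $y_0$ of a compact set $F\subset E$ on which this convergence is uniform.

Let $m(r)$ be the minimum of $g$ on $F\cap\overline{B_r(y_0)}$, attained at $y_r$, and let $0<\eps<1$. Then
\[
\big|\{y\in B_{2r}(y_r): g(y)>m(r)+\eps r^2\}\big|\le\eps^{-1}r^d\omega(y_r,r)=o(r^d).
\]
The set $F\cap B_{r/2}(y_0)\subset B_{2r}(y_r)$ has measure at least $cr^d$. Hence $m(r/2)\le m(r)+\eps r^2$ for all small $r$. Iteration gives $g(y_0)\le m(r)+\frac43\eps r^2$. So $g_{y_0,r}\ge-\frac43\eps$ on $B_1$ outside a set whose measure tends to zero. Larger balls follow by rescaling.
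\end{proof}

Applying the lemma to $g$ and to $-g$, we see in particular that
\begin{equation}\label{noinf}
\big|\{y: g_{y,r}\to+\infty\ \text{ or }\ g_{y,r}\to-\infty\ \text{ locally in measure}\}\big|=0 .
\end{equation}

\subsection{Level set domains}
A \emph{level set domain} is a set $\cQ=\{\phi<0,\ t_0<t<T\}$, where $\phi\in C^1(\R^d\times[t_0,T])$ and $\{\phi\le0\}$ is compact. We write $\Gamma(t)=\{\phi(\cdot,t)=0\}$ and
\[
\cC=\{\phi=0,\ \nabla\phi=0\},\quad \cC_0=\cC\cap\{\phi_t=0\},\quad \cC_\pm=\cC\cap\{\pm\phi_t>0,\ t_0<t<T\}.
\]
Suppose that
\begin{equation}\label{LS}
\cC_0\ \text{is negligible}\qquad\text{and}\qquad|\Gamma(t_0)|=|\Gamma(T)|=0 .
\end{equation}
By Lemma~\ref{L:negl} and the implicit function theorem, Assumption~\ref{A} then holds with
$S=\cC_0\cup(\Gamma(t_0)\times\{t_0\})\cup(\Gamma(T)\times\{T\})$.

\section{Model problem and space--time function spaces}\label{s:model}

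Our model is the equation $u_t-\Delta u=f$ in $\cQ$ with $u(\cdot,t)=0$ on $\partial\Omega(t)$. We write $L=\partial_t-\Delta$ and $L^*=-\partial_t-\Delta$. Assumption~\ref{A} is not needed in this section.

\subsection{Function spaces}
Let $H_0$ be the closure of $C_c^\infty(\cQ)$ in the norm $\|u\|_H^2=\|u\|^2+\|\nabla u\|^2$, and let $H_0^{-1}$ be its dual. Functions on $\cQ$ are extended by zero. With $u_t$ the derivative in the sense of distributions \emph{in $\cQ$}, we set
\[
W=\{u\in H_0: u_t\in H_0^{-1}\},\qquad\|u\|_W^2=\|u\|_H^2+\|u_t\|_{H_0^{-1}}^2 .
\]
For the domains of \cite{OR} these are the spaces used there, by \cite[Theorem~3.2]{OR}. Since $\cQ$ is bounded, $\|\nabla u\|$ is an equivalent norm on $H_0$. Every element of $H_0^{-1}$ therefore has the form $\Div F$ with $F\in L^2(\cQ)^d$.

\begin{lemma}\label{L:slice}
$H_0=\{u\in L^2(\R;H^1(\R^d)): u(t)\in H^1_0(\Omega(t))\text{ for a.e. }t\}$.
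\end{lemma}
\begin{proof}
The right-hand side is a closed space that contains $C_c^\infty(\cQ)$. Let $u$ belong to it and be orthogonal to $C_c^\infty(\cQ)$. Choose a countable set $X\subset C_c^\infty(\R^d)$ that contains an $H^1$-dense subset of $C_c^\infty(D)$ for each finite union $D$ of rational balls. For $\xi\in X$, testing with $\xi(x)\chi(t)$ gives $(u(t),\xi)_{H^1}=0$ for a.e.\ $t$ in the open set $\{t:\supp\xi\subset\Omega(t)\}$. Hence $u(t)\perp H_0^1(\Omega(t))$ for a.e.\ $t$, and $u=0$.
\end{proof}

The boundary terms of an integration by parts in time are represented by the continuous symmetric form
\[
b(u,v)=\la u_t,v\ra+\la v_t,u\ra=\la Lu,v\ra-\la L^*v,u\ra,\qquad u,v\in W .
\]
If $\varphi\in C^\infty(\cQ)$ and its first derivatives are bounded, then multiplication by $\varphi$ is continuous in $H_0$ and in $W$, and
\begin{equation}\label{prod}
b(u,\varphi v)=\la u_t,\varphi v\ra+\la v_t,\varphi u\ra+(\varphi_tu,v).
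\end{equation}

As in \cite{OR}, we allow any continuous bilinear form $a$ on $H_0\times H_0$ such that, for every positive $\chi\in C([t_0,T])$,
\begin{equation}\label{Garding}
a(u,\chi u)\ge c_0\|u\|_H^2-c_1(u,\chi u)\qquad\text{for all }u\in H_0,
\end{equation}
where $c_0=c_0(\chi)>0$ and $c_1\ge0$ does not depend on $\chi$. The equation to be solved is
\begin{equation}\label{weak}
\la u_t,v\ra+a(u,v)=\la f,v\ra\qquad\text{for all }v\in H_0 .
\end{equation}

\subsection{Solution operators}
We construct particular solutions by time slicing, as in \cite{CNO}, but with approximating domains that lie inside $\cQ$.

\begin{lemma}\label{L:G}
There are bounded linear operators $G,G^*:H_0^{-1}\to W$ with $LGf=L^*G^*f=f$ and the following properties.
\begin{itemize}
\item[(i)] $\la f',Gf\ra=\la f,G^*f'\ra$, that is, $b(Gf,G^*f')=0$.
\item[(ii)] The space $W_0:=G(H_0^{-1})$ is closed in $W$ and invariant under multiplication by $e^{\lambda t}$, $\lambda\in\R$. For $u\in W_0$ we have $b(u,u)\ge0$.
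\item[(iii)] If $0\le f\le M$, then $Gf$ and $G^*f$ take values in $[0,M(T-t_0)]$.
\item[(iv)] If $0\le f\le M$ and $V$ is a side of a chart $U$, then $L(1_VGf)\le M$ and $L^*(1_VG^*f)\le M$ in the sense of distributions in $U$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cQ_n$ be the interior of the union of all closed dyadic cubes of side $2^{-n}$ contained in $\cQ$. Between the times $s_j=j2^{-n}$ and $s_{j+1}$ it is a cylinder with an open base $\Omega_j$. Starting from zero, solve $Lu=f$ successively in these cylinders, with zero lateral values and $u(s_j+)=1_{\Omega_j}u(s_j-)$. This defines $u=G_nf\in H_0$ with $Lu=f$ in $\cQ_n$. Restarting does not increase the $L^2$ norm, so the energy identities add up to
\begin{equation}\label{energy}
\|\nabla G_nf\|^2\le\la f,G_nf\ra .
\end{equation}
Define $v=G_n^*f'$ in the same way, backward in time. Both $(u(s_j+),v(s_j+))_{\R^d}$ and $(u(s_j-),v(s_j-))_{\R^d}$ equal $(u(s_j-),v(s_j+))_{\R^d}$. Integration by parts in each cylinder thus gives $\la f',G_nf\ra=\la f,G_n^*f'\ra$.

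Let $0\le f\le M$. The maximum principle gives $0\le G_nf\le G_{n+1}f\le M(T-t_0)$. Hence $G_nf$ converges in $L^2$ for every bounded $f$. By \eqref{energy} and the density of $C_c^\infty(\cQ)$ in $H_0^{-1}$, $G_nf$ has a weak limit $Gf$ in $H_0$ for every $f\in H_0^{-1}$. It satisfies $LGf=f$ in $\cQ$. So $G$ is bounded into $W$ and has closed range. We define $G^*$ likewise, and (i) and (iii) follow.

Inequality \eqref{energy} persists in the limit and says that $b(Gf,Gf)\ge0$. For bounded $f$ we may pass to the limit in $e^{\lambda t}G_nf=G_n(e^{\lambda t}(f+\lambda G_nf))$. By density this proves (ii).

For (iv), test the equation for $u=G_nf$ in each cylinder with $\varphi\min\{u/\eps,1\}$, where $\varphi\ge0$ is smooth, and let $\eps\to0$. Since the jumps at the times $s_j$ are nonpositive, we get $Lu\le M$ in $\R^{d+1}$. As $u$ vanishes near $\partial\cQ$, also $L(1_Vu)\le M$ in $U$. Now let $n\to\infty$. The argument for $G^*$ is the same.
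\end{proof}

\begin{lemma}\label{anyQ}
For every $f\in H_0^{-1}$, equation \eqref{weak} has exactly one solution in $W_0$, and $\|u\|_W\le C\|f\|_{H_0^{-1}}$. The constant depends only on $T-t_0$, the diameter of $\cQ$, and the continuity and G{\aa}rding constants of $a$.
\end{lemma}
\begin{proof}
Let $u\in W_0$ and $\chi=e^{-2c_1(t-t_0)}$. Lemma~\ref{L:G}(ii), applied to $\chi^{1/2}u$, gives $\la u_t,\chi u\ra\ge c_1(u,\chi u)$. If $u$ solves \eqref{weak}, then $c_0\|u\|_H^2\le\la f,\chi u\ra$ by \eqref{Garding}, and the equation bounds $u_t$. The resulting estimate holds uniformly for the forms $(1-s)(\nabla u,\nabla v)+s\,a(u,v)$, $0\le s\le1$. For $s=0$ a solution is $Gf$. The method of continuity gives solvability for $s=1$.
\end{proof}

It remains to find out which boundary condition singles out $W_0$.

\section{Properties of the solution space $W$}\label{s:W}

In this section Assumption~\ref{A} is in force. Put $\tau=G^*1$ and $\hat\tau=G1$. For $z\in\partial\cQ$, let $\tau^*(z)$ and $\hat\tau^*(z)$ be the upper limits of $\tau$ and $\hat\tau$ at $z$. The \emph{entrance} and \emph{exit boundaries} are the Borel sets
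\begin{equation}\label{Sigma}
\Sin=\{z\in\partial\cQ\setminus S:\tau^*(z)>0\},\qquad\Sout=\{z\in\partial\cQ\setminus S:\hat\tau^*(z)>0\},
\end{equation}
equipped with the measure $\cH^d$.

\begin{remark}
The function $\tau+t$ is the generalized solution of the Dirichlet problem for $L^*$ with boundary values $t$, and $\tau$ is a barrier wherever it tends to zero. So $\Sin$ consists of the points outside $S$ that are irregular for $L^*$. These are characterized geometrically by the Wiener test of Evans and Gariepy~\cite{EG}. The proofs below use only \eqref{Sigma}.
\end{remark}

Let $W_b$ be the space of all $u\in W$ that are bounded and locally Lipschitz in $\cQ$. By interior regularity, it contains $Gf$ and $G^*f$ for all bounded $f\in C^\infty(\cQ)$. We compute $b$ in four steps:
\begin{itemize}
\item[a)] $W_b$ is dense in $W$ (Lemma~\ref{L:dense}).
\item[b)] Almost all points of $\Sin$ are flat (Lemmas~\ref{L:mean} and~\ref{L:Z}).
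\item[c)] In a chart, $b$ is given by a bounded density, which is a parabolic average at flat points (Lemmas~\ref{L:cut} and~\ref{L:blow}).
\item[d)] This density is a product of traces on $\Sin$ or $\Sout$, and vanishes elsewhere (Theorem~\ref{T:trace}).
\end{itemize}

Fix a smooth, odd, nondecreasing function $\beta$ with $\beta(s)=s$ on $[0,1]$ and $\beta(s)=2$ for $s\ge3$. Put $\beta_k(s)=k\beta(s/k)$.

\begin{lemma}\label{L:dense}
The space $W_b$ is dense in $W$.
\end{lemma}
\begin{proof}
We have $u=GLu+(u-GLu)$, and $G(C_c^\infty(\cQ))\subset W_b$ is dense in $W_0$. So we may assume $Lu=0$. Then $u$ is smooth in $\cQ$, and $\beta_k(u)\to u$ in $H_0$. Put
\[
q=L\beta_k(u)=-\beta_k''(u)|\nabla u|^2,\qquad v_n=G_n(1_{\cQ_n}q).
\]
The function $\beta_k(u)-v_n$ solves the heat equation in $\cQ_n$ and equals $\beta_k(u)$ outside. The maximum principle, applied cylinder by cylinder, gives $|\beta_k(u)-v_n|\le2k$. Hence $|v_n|\le4k$, and by \eqref{energy}
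\[
\|\nabla v_n\|^2\le4k\|q\|_{L^1(\cQ)}\le C\int_{\{|u|>k\}}|\nabla u|^2 .
\]
Let $u_k$ be a weak limit point of $\beta_k(u)-v_n$ in $H_0$ as $n\to\infty$. Then $Lu_k=0$ and $|u_k|\le2k$, so $u_k\in W_b$. The estimate shows that $u_k\to u$ in $H_0$. Since $\partial_t(u_k-u)=\Delta(u_k-u)$, the convergence holds in $W$.
\end{proof}

For $z=(x,t)$ we write $v_{z,r}(\xi,s)=v(x+r\xi,t+r^2s)$.

\begin{lemma}\label{L:mean}
Let $V$ be a side of a chart $U$ and let $z\in\partial\cQ\cap U$. Let $v=1_VG^*f$, where $f\in C^\infty(\cQ)$ and $0\le f\le M$, and let $\ell=\limsup_{V\ni z'\to z}v(z')$. Then $v_{z,r}\to\ell$ locally in measure on $\{s>0\}$ as $r\to0$.
\end{lemma}
\begin{proof}
On the bounded heat ball $E=\{s>0,\ (4\pi s)^{-d/2}e^{-|\xi|^2/4s}>1\}$, the function $\kappa=|\xi|^2/(4s^2)$ is a probability density. By Lemma~\ref{L:G}(iv), $L^*(v+Mt)\le0$ in $U$. We apply the mean value inequality for subsolutions \cite[Section~2.3.2]{Evans} to mollifications of this function. Since $v$ is continuous in $V$, we obtain
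\[
v(z')\le\int_E\kappa\,v_{z',r}+CMr^2
\]
for $z'\in V$ near $z$ and small $r$. The right-hand side is continuous in $z'$, so $\int_E\kappa\,(\ell-v_{z,r})\le CMr^2$. By the definition of $\ell$, the positive part of $v_{z,r}-\ell$ tends to zero uniformly on $E$. Therefore $\int_E\kappa\,|v_{z,r}-\ell|\to0$. The parabolic dilates of $E$ exhaust $\{s>0\}$, which proves the claim.
\end{proof}

\begin{lemma}\label{L:Z}
In a chart, let $Z=\{y\in B:z(y)\in\Sin\}$. The following holds for a.e.\ $y\in B$.
\begin{itemize}
\item[(i)] At $z(y)$, the function $\tau$ tends to zero from $U^-$, and $\hat\tau$ tends to zero from $U^+$.
\item[(ii)] If $y\in Z$, then $U^+\subset\cQ$, the point $y$ is flat, and $\nabla g(y)=0$.
\end{itemize}
Consequently, $y\mapsto z(y)$ carries Lebesgue measure on $Z$ to $\cH^d$ on $\Sin\cap U$.
\end{lemma}
\begin{proof}
The point $z(y)+(r\xi,r^2s)$ of $U$ lies in $U^+$ exactly if $s>g_{y,r}(\xi-rsw)$. Suppose that $\tau$ has a positive upper limit at $z(y)$ from a side $V$. By Lemma~\ref{L:mean}, $(1_V)_{z(y),r}\to1$ locally in measure on $\{s>0\}$.

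If $V=U^-$, this means that $g_{y,r}\to+\infty$ locally in measure. By \eqref{noinf} this happens only on a null set. Together with its time reversal, this proves (i). If $V=U^+$, it means that $\max\{g_{y,r},0\}\to0$ locally in measure, and Lemma~\ref{L:flat} applies. At a flat point where $g$ is differentiable we have $\nabla g=0$. This proves (ii). The last claim follows from the area formula.
\end{proof}

For $\varphi\in C_c^\infty(U)$ we write $\varphi^\pm=1_{U^\pm}\varphi$. These functions are smooth in $\cQ$ and admissible in \eqref{prod}. The shear $(y,t)\mapsto(y+tw,t)$ replaces $u_t$ by $u_t+w\cdot\nabla u$, so it preserves $H_0$, $W$, $W_b$ and $b$. The next two lemmas do not involve $L$, and in their proofs we take $w=0$.

\begin{lemma}\label{L:cut}
Let $U^+\subset\cQ$ and $u,v\in W_b$. There is a unique $\rho_{u,v}\in L^\infty(B)$ such that
\begin{equation}\label{rho}
b(u,\varphi^+v)=-\int_B\varphi(z(y))\,\rho_{u,v}(y)\,dy\qquad\text{for all }\varphi\in C_c^\infty(U).
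\end{equation}
For a.e.\ $y$, the value $\rho_{u,v}(y)$ lies between the lower and upper limits of $(uv)(y+tw,t)$ as $t\downarrow g(y)$.
\end{lemma}
\begin{proof}
\textbf{A resolvent cut-off.} The open sets $D(t)=\{y\in B:g(y)<t\}$ increase with $t\in\R$. Let $e_\eps(t)\in H_0^1(D(t))$ solve
\[
e_\eps-\eps\Delta e_\eps=1\quad\text{in }D(t),
\]
and extend it by zero. By the maximum principle, $0\le e_\eps\le1$ and $e_\eps$ is nondecreasing in $t$. In particular it is measurable in $t$. Moreover, $\eps\|\nabla e_\eps(t)\|_B^2\le|B|$, and $e_\eps(t)\to1$ in $L^2(D(t))$ as $\eps\to0$.

The function $k=1-e_\eps(t)$ satisfies $k=\eps\Delta k$ in $D(t)$. Testing with $\xi^2k$, where $\xi\in C_c^\infty(D(t))$, gives
\begin{equation}\label{Cacc}
\|\xi\nabla e_\eps(t)\|_{D(t)}\le2\|(1-e_\eps(t))\nabla\xi\|_{D(t)} .
\end{equation}
By Fatou's lemma, \eqref{Cacc} extends to all $\xi\in H_0^1(D(t))$. Now set
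\[
\theta_\eps(t)=\frac1\delta\int_{t-2\delta}^{t-\delta}e_\eps(s)\,ds,
\]
where $\delta=\delta(\eps)>0$ is so small that $\|\theta_\eps-e_\eps\|_{L^2(I;H^1(B))}\le\eps$. Then $\theta_\eps\in H^1(U)$, $0\le\theta_\eps\le1$, $\partial_t\theta_\eps\ge0$, and $\theta_\eps=0$ for $t\le g(y)+\delta$. Along a sequence $\eps\to0$ we have $\theta_\eps\to1$ a.e.\ in $U^+$.

\smallskip\noindent\textbf{Removing the cut-off.} The function $\xi=\varphi^+v$ is bounded, and $\xi(t)\in H_0^1(D(t))$ for a.e.\ $t$. By \eqref{Cacc} and dominated convergence,
\[
\|\xi\nabla\theta_\eps\|\le2\|(1-e_\eps)\nabla\xi\|+\eps\|\xi\|_{L^\infty}\to0 .
\]
Hence $\theta_\eps\varphi^+v\to\varphi^+v$ in $H_0$. Likewise $\theta_\eps\psi^+u\to\psi^+u$, where $\psi\in C_c^\infty(U)$ equals $1$ near $\supp\varphi$. These approximations have compact support in $\cQ$, where $u$ and $v$ are locally Lipschitz. Therefore
\begin{equation}\label{blim}
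b(u,\varphi^+v)=\lim_{\eps\to0}\int_{U^+}\theta_\eps\,\partial_t(\varphi uv)=-\lim_{\eps\to0}\int_{U^+}\varphi uv\,\partial_t\theta_\eps .
\end{equation}

For a.e.\ $y$, monotonicity gives $\theta_\eps(y,t)\to1$ for all $t\in I$ with $t>g(y)$. So the nonnegative measures $\partial_t\theta_\eps(y,t)\,dt$ on $I$ have mass at most one and converge to the unit mass at $g(y)$. The functions $\rho_\eps(y)=\int_Iuv\,\partial_t\theta_\eps\,dt$ are therefore uniformly bounded, and their pointwise limit points lie between the stated lower and upper limits. By Fatou's lemma the same is true of a weak-$*$ limit point $\rho_{u,v}$. In \eqref{blim} we may replace $\varphi(y,t)$ by $\varphi(z(y))$, with an error that tends to zero. This gives \eqref{rho}, which in turn determines $\rho_{u,v}$.
\end{proof}

For $z=(x,t)$, let $A_r^+u(z)$ and $A_r^-u(z)$ be the mean values of $u$ over $B_r(x)\times(t,t+r^2)$ and $B_r(x)\times(t-r^2,t)$.

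\begin{lemma}\label{L:blow}
In Lemma~\ref{L:cut}, $\rho_{u,v}(y)=\lim_{r\to0}A_r^+(uv)(z(y))$ for almost every flat $y\in B$.
\end{lemma}
\begin{proof}
The shear changes the averaging cylinder by a fraction $O(r)$ of its volume, so we may indeed take $w=0$. Write $u_t=\Div F$, $v_t=\Div F'$ and $\rho=\rho_{u,v}$. By \eqref{prod} and \eqref{rho},
\begin{equation}\label{bal}
\int_{U^+}uv\,\varphi_t+\int_B\rho(y)\,\varphi(y,g(y))\,dy=\int_{U^+}F\cdot\nabla(\varphi v)+F'\cdot\nabla(\varphi u).
\end{equation}
Let $\Theta=|F|^2+|F'|^2+|\nabla u|^2+|\nabla v|^2\in L^1$. We claim that for a.e.\ $y_0$
\begin{equation}\label{small}
\mu(r):=r^{-d}\int_{B_r(y_0)}\int_{|t-g(y_0)|<r^2}\Theta\,dt\,dy\to0 .
\end{equation}
Indeed, put $\Theta_j(y)=\int_{|t-g(y)|<1/j}\Theta\,dt$. Since $g$ is continuous, $\limsup\mu(r)\le|B_1|\Theta_j(y_0)$ at every Lebesgue point of $\Theta_j$. As $\Theta_j\to0$ a.e., the claim follows.

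Let $y_0$ be a flat Lebesgue point of $\rho$ that satisfies \eqref{small}. For $\zeta\in C_c^\infty(B_R\times(-R^2,R^2))$ insert
\[
\varphi(y,t)=r^{-d}\zeta\big((y-y_0)/r,\ (t-g(y_0))/r^2\big)
\]
in \eqref{bal}. Since $u$ and $v$ are bounded, the Cauchy--Schwarz inequality bounds the right-hand side by $C(\mu(Rr)+\mu(Rr)^{1/2})$, which tends to zero. The second term on the left is
\[
\int\rho(y_0+r\xi)\,\zeta(\xi,g_{y_0,r}(\xi))\,d\xi\to\rho(y_0)\int\zeta(\xi,0)\,d\xi .
\]
Hence every weak-$*$ limit point $h$ of $(1_{U^+}uv)_{z(y_0),r}$ satisfies $\partial_sh=\rho(y_0)\,\delta_{\{s=0\}}$. By flatness, $(1_{U^+})_{z(y_0),r}\to1_{\{s>0\}}$ locally in measure. So $h=0$ for $s<0$, and thus $h=\rho(y_0)$ for $s>0$. Averaging over $B_1\times(0,1)$ completes the proof.
\end{proof}

Below, $L^2_{\rm loc}$ refers to compact subsets of $\R^{d+1}\setminus S$.

\begin{theorem}\label{T:trace}
For $u\in W_b$, the limits $\gin u=\lim_{r\to0}A_r^+u$ and $\gout u=\lim_{r\to0}A_r^-u$ exist a.e.\ on $\Sin$ and on $\Sout$, respectively. They extend uniquely to continuous operators from $W$ to $L^2_{\rm loc}(\Sin)$ and $L^2_{\rm loc}(\Sout)$. For $u,v\in W$ and $\varphi\in C_c^\infty(\R^{d+1}\setminus S)$,
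\begin{equation}\label{Green}
b(u,\varphi v)=\int_{\Sout}\varphi\,\gout u\,\gout v\,d\cH^d-\int_{\Sin}\varphi\,\gin u\,\gin v\,d\cH^d .
\end{equation}
Moreover, $\gin G=0$, $\gout G^*=0$ and $\gin\tau=\tau^*$.
\end{theorem}
\begin{proof}
Consider a chart with $U^+\subset\cQ$, and let $u\in W_b$. By Lemmas~\ref{L:mean} and~\ref{L:Z}, for a.e.\ $y\in Z$ the rescalings of $\tau$ at $z(y)$ converge locally in measure on $\{s>0\}$ to $\tau^*(z(y))>0$. Lemma~\ref{L:blow} with $v=\tau$ then shows that $\gin u$ exists a.e.\ and equals $\rho_{u,\tau}/\tau^*$. Also $\gin\tau=\tau^*$.

By Lemma~\ref{L:blow} and Jensen's inequality, $(\gin u)^2\le\rho_{u,u}$ on $Z$. By Lemma~\ref{L:cut}, $\rho_{u,u}\ge0$ on $B$. For $0\le\varphi\in C_c^\infty(U)$ this gives
\[
\int_{\Sin}\varphi\,(\gin u)^2\,d\cH^d\le-b(u,\varphi^+u)\le C_\varphi\|u\|_W^2 .
\]
By Lemma~\ref{L:dense}, $\gin$ extends to $W$. For $f\in C_c^\infty(\cQ)$ we have $|Gf|\le C\hat\tau$, so $\gin Gf=0$ by Lemma~\ref{L:Z}. By density, $\gin G=0$.

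Next we prove that for all $u,v\in W$ and $\varphi\in C_c^\infty(U)$
\begin{equation}\label{local}
b(u,\varphi^+v)=-\int_{\Sin}\varphi\,\gin u\,\gin v\,d\cH^d .
\end{equation}
We may assume $u\in W_b$. First let $v=G^*f$ with $f\in C_c^\infty(\cQ)$ and $|f|\le M$. Then $|v|\le M\tau$, so $\rho_{u,v}=0$ a.e.\ outside $Z$ by Lemma~\ref{L:cut}. Write $v=G^*(f+M)-M\tau$. By Lemma~\ref{L:mean}, at a.e.\ point of $\Sin\cap U$ the rescalings of $v$ converge to a constant locally in measure on $\{s>0\}$. So Lemma~\ref{L:blow} gives $\rho_{u,v}=\gin u\,\gin v$ on $Z$. This proves \eqref{local} for such $v$, and by continuity for all $v\in G^*(H_0^{-1})$.

Now let $v\in W_b$ be arbitrary. Put $\tilde v=\psi^+v$, where $\psi\in C_c^\infty(U)$ equals $1$ near $\supp\varphi$. Neither side of \eqref{local} changes if $v$ is replaced by $\tilde v$. For $f\in C_c^\infty(\cQ)$, Lemmas~\ref{L:Z}(i) and~\ref{L:cut} give $\rho_{Gf,v}=0$. Hence $b(Gf,\tilde v)=0$, that is,
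\[
\la f,\tilde v\ra=\la L^*\tilde v,Gf\ra=\la f,G^*L^*\tilde v\ra .
\]
Thus $\tilde v\in G^*(H_0^{-1})$, and \eqref{local} follows from the previous case and Lemma~\ref{L:dense}.

Time reversal gives the corresponding statements for $U^-$ and $\Sout$, with the opposite sign in \eqref{local}. A side that is not contained in $\cQ$ contributes to neither side of \eqref{Green}, by Lemma~\ref{L:Z}(ii). Finally, if $\supp\varphi\cap\partial\cQ=\emptyset$, then $b(u,\varphi v)=\int_\cQ\partial_t(\varphi uv)=0$ for $u,v\in W_b$. A partition of unity now yields \eqref{Green}.
\end{proof}

Lemma~\ref{L:Z} shows that the tangent plane is horizontal at almost every point of $\Sin$. For $C^{1,1}$ boundaries the converse holds. It is proved in Appendix~\ref{AppA}.

\begin{lemma}\label{L:C11}
Consider a chart with $w=0$, $U^+\subset\cQ$ and $g\in C^{1,1}(\R^d)$. Then $z(y)\in\Sin$ for a.e.\ $y\in B$ with $\nabla g(y)=0$.
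\end{lemma}

\section{Well-posedness}\label{s:wp}

Formula \eqref{Green} holds only away from $S$. The next two lemmas, both under Assumption~\ref{A}, show that this is enough.

\begin{lemma}\label{L:uniq}
$W_0=\{u\in W:\gin u=0\}$. Likewise, $G^*(H_0^{-1})=\{u\in W:\gout u=0\}$.
\end{lemma}
\begin{proof}
By time reversal it suffices to prove the first identity. Since $\gin G=0$, we may subtract $GLu$, and we have to show that $Lu=0$ and $\gin u=0$ imply $u=0$.

For $0\le\varphi\in C_c^\infty(\R^{d+1}\setminus S)$, formulas \eqref{Green} and \eqref{prod} give
\[
0\le b(u,\varphi u)=\int u^2\varphi_t-\nabla(u^2)\cdot\nabla\varphi-2\varphi|\nabla u|^2 .
\]
That is, $L(u^2)\le-2|\nabla u|^2$ in $\R^{d+1}\setminus S$. Let $p_\eps$ and $q_\eps$ be mollifications of $u^2$ and $|\nabla u|^2$. By the Cauchy--Schwarz inequality, $|\nabla p_\eps|^2\le4p_\eps q_\eps$. At distance greater than $\eps$ from $S$ we therefore have
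\[
L\beta_k(p_\eps)\le m_k(p_\eps)\,q_\eps,\qquad m_k(s):=-2\beta_k'(s)+4s|\beta_k''(s)| .
\]
The functions $m_k$ are continuous, bounded uniformly in $k$, and equal to $-2$ on $[0,k]$. Letting $\eps\to0$, we find that $P=\beta_k(u^2)$ satisfies $LP\le m_k(u^2)|\nabla u|^2$ outside $S$.

The function $P$ is bounded and compactly supported, and $\nabla P\in L^2$. Testing with $1-\eta_n$, where $\eta_n$ is as in \eqref{negl}, gives
\[
\int P\lambda_n-\nabla P\cdot(F_n+\nabla\eta_n)\le\int(1-\eta_n)\,m_k(u^2)|\nabla u|^2 .
\]
As $n\to\infty$ we obtain $0\le\int m_k(u^2)|\nabla u|^2$. As $k\to\infty$ this becomes $0\le-2\|\nabla u\|^2$. Hence $u=0$.
\end{proof}

\begin{lemma}\label{L:lift}
For every $u_0\in L^2(\Sin)$ there is $u\in W$ with $Lu=0$, $\gin u=u_0$ and $2\|\nabla u\|^2\le\|u_0\|^2_{L^2(\Sin)}$.
\end{lemma}
\begin{proof}
Since $\tau^*$ is bounded and positive on $\Sin$, the functions $u_0=\varphi\tau^*$ with $\varphi\in C_c^\infty(\R^{d+1}\setminus S)$ are dense in $L^2(\Sin)$. On solutions of $Lu=0$ the norms $\|\nabla u\|$ and $\|u\|_W$ are equivalent. So it suffices to give a linear construction for such $u_0$.

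Put $v=\varphi\tau$, $v_1=GLv$ and $u=v-v_1$. Then $Lu=0$ and $\gin u=u_0$. Since $\gout\tau=0$ and $\gin v_1=0$, formula \eqref{Green} gives $b(v,v)=-\|u_0\|_{L^2(\Sin)}^2$ and $b(v_1,v)=0$. Also $b(v_1,v_1)\ge0$ by Lemma~\ref{L:G}(ii). Therefore $2\|\nabla u\|^2=-b(u,u)\le\|u_0\|_{L^2(\Sin)}^2$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Let $d\ge1$, let $\cQ$ satisfy Assumption~\ref{A}, and let $a$ be a continuous bilinear form that satisfies \eqref{Garding}. For all $f\in H_0^{-1}$ and $u_0\in L^2(\Sin)$ there is exactly one $u\in W$ that solves \eqref{weak} and has $\gin u=u_0$. It satisfies
\begin{equation}\label{apriori}
\|u\|_W\le C\big(\|f\|_{H_0^{-1}}+\|u_0\|_{L^2(\Sin)}\big),
\end{equation}
where $C$ depends only on the quantities listed in Lemma~\ref{anyQ}. If $S=\emptyset$, as for every Lipschitz domain $\cQ$, then $(f,u_0)\mapsto u$ is an isomorphism from $H_0^{-1}\times L^2(\Sin)$ onto $W$.
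\end{theorem}
\begin{proof}
Subtracting the function from Lemma~\ref{L:lift} reduces the problem to $u_0=0$. This case follows from Lemmas~\ref{L:uniq} and~\ref{anyQ}. If $S=\emptyset$, then $\gin:W\to L^2(\Sin)$ is bounded by Theorem~\ref{T:trace}.
\end{proof}

\subsection{The initial value problem in level set domains}
Let $\cQ$ be a level set domain and $u\in W$. For $\xi\in C_c^\infty(\Omega(t_0))$, the function $\xi u$ belongs to the usual Bochner solution space on a short cylinder. Hence the classical initial value $u(t_0)\in L^2_{\rm loc}(\Omega(t_0))$ exists and depends continuously on $u$. The problem studied in \cite{OR} is:
\begin{equation}\label{IVP}
\text{find }u\in W\text{ that solves \eqref{weak} and has }u(t_0)=u_0 .
\end{equation}
We call \eqref{IVP} \emph{well posed} if for every form $a$ as above, every $f\in H_0^{-1}$ and every $u_0\in L^2(\Omega(t_0))$ it has a unique solution, and $\|u\|_W\le C(\|f\|_{H_0^{-1}}+\|u_0\|_{\Omega(t_0)})$.

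Suppose that Assumption~\ref{A} holds with $S\subset\{\phi=0\}$. Apply Lemmas~\ref{L:Z} and~\ref{L:C11} with constant $g$. They show that, up to null sets, $\Sin$ contains $\Omega(t_0)\times\{t_0\}$ and is disjoint from $\Omega(T)\times\{T\}$. On the initial face, $A_r^+u\to u(t_0)$ in $L^2_{\rm loc}$. So $\gin u=u(t_0)$ there, first for $u\in W_b$ and then by density. Theorem~\ref{main} therefore gives
\begin{equation}\label{crit}
\text{\eqref{IVP} is well posed}\quad\Longleftrightarrow\quad\cH^d\big(\Sin\cap\{t_0<t<T\}\big)=0 .
\end{equation}

\begin{theorem}\label{levelset}
Let $\cQ$ be a level set domain that satisfies \eqref{LS}.
\begin{itemize}
\item[(i)] If $\cH^d(\cC_-)=0$, then \eqref{IVP} is well posed.
\item[(ii)] If $\phi$ is locally $C^{1,1}$ and $\cH^d(\cC_-)>0$, then for all $a$, $f$ and $u_0$ the solutions of \eqref{IVP} form an infinite-dimensional affine space. For each $u_1\in L^2(\cC_-)$, exactly one of them has $\gin u=u_1$ on $\cC_-$.
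\end{itemize}
\end{theorem}
\begin{proof}
At a lateral boundary point outside $\cC_0$, the tangent plane is horizontal with $\cQ$ above it exactly if the point belongs to $\cC_-$. By Lemma~\ref{L:Z}(ii), the lateral part of $\Sin$ is contained in $\cC_-$ up to a null set. So (i) follows from \eqref{crit}.

Let $\phi$ be locally $C^{1,1}$. Near each point of $\cC_-$, the implicit function theorem gives $\cQ=\{t>g(x)\}$ with $g\in C^{1,1}$. By Lemma~\ref{L:C11}, the lateral part of $\Sin$ equals $\cC_-$ up to a null set. Now (ii) follows from Theorem~\ref{main}.
\end{proof}

Let $\cD$ be the space of functions in $C^\infty(\R^d\times[t_0,T])$ whose support is a compact subset of $\{\phi<0\}$.

\begin{corollary}\label{cases}
In a level set domain, problem \eqref{IVP} is well posed in each of the following cases:
\begin{itemize}
\item[(a)] $\cC$ has $\sigma$-finite $\cH^{d-1}$ measure, for instance $\cC$ is countable;
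\item[(b)] $d\ge2$, $\phi\in C^2$, and $\det\nabla^2\phi\ne0$ on $\cC$;
\item[(c)] $\phi$ is real analytic in a neighborhood of $\R^d\times[t_0,T]$.
\end{itemize}
In each case $\cD$ is dense in $W$, the space $W$ embeds continuously in $C([t_0,T];L^2(\R^d))$, and
\[
b(u,v)=(u(T),v(T))_{\Omega(T)}-(u(t_0),v(t_0))_{\Omega(t_0)}\qquad\text{for all }u,v\in W.
\]
\end{corollary}
\begin{proof}
(a) We have $\cH^d(\cC)=0$, and each $\Gamma(t)$ is a $C^1$ hypersurface away from $\cC$. So \eqref{LS} holds by Lemma~\ref{L:negl}, and Theorem~\ref{levelset}(i) applies.

(b) By the implicit function theorem, the compact set $\cC$ is covered by finitely many $C^1$ curves. Since $d\ge2$, this is a special case of (a).

(c) For each $t$, the analytic function $\phi(\cdot,t)$ is positive for large $|x|$. Hence $|\Gamma(t)|=0$. The compact semianalytic set $X=\{\phi=0,\ t_0\le t\le T\}$ has a finite partition into connected analytic submanifolds (strata), such that the frontier of each stratum is a union of strata of lower dimension \cite[Section~2]{BM}. All strata have dimension at most $d$.

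Let $S$ be the union of $X\cap\{t=t_0\}$, $X\cap\{t=T\}$ and the strata of dimension less than $d$. It is compact, and negligible by Lemma~\ref{L:negl}. Near a point of $\partial\cQ\setminus S$, the set $X$ coincides with a $d$-dimensional stratum $Y$, and $\phi$ has a fixed sign on each side of $Y$. So Assumption~\ref{A} holds.

The tangent plane of $Y$ is horizontal exactly at the critical points of the analytic function $t|_Y$. This function is not constant, because $|\Gamma(t)|=0$ for all $t$. Hence its critical set is $\cH^d$-null. Lemma~\ref{L:Z}(ii) and \eqref{crit} give well-posedness.

The remaining assertions are proved in Appendix~\ref{AppB}.
\end{proof}

Case (a) contains \cite[Theorem~5.3]{OR}, as well as the cases 2c) and 3d) that are excluded there. Case (b) shows that for $d\ge2$, nondegenerate critical points need neither be isolated nor satisfy $\phi_t\ne0$.

\subsection{Sharpness}

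\begin{example}[Expanding balls]\label{ex1}
For each $j\ge1$, remove from $[1,2]$ the open intervals of length $2^{-j}/(10j^2)$ centered at the points of $2^{-j}\mathbb Z$. The remaining compact set $F$ has positive measure. For $0<\alpha\le1$ put
\[
\phi(x,t)=k(|x|)-t,\qquad k(r)=\int_0^r\dist(s,F\cup\{0\})^\alpha\,ds,
\]
and choose $0<t_0<k(1)$ and $T>k(2)$. Then $\Omega(t)$ is a ball with continuous, strictly increasing radius $k^{-1}(t)$. Here $\phi$ is locally $C^{1,\alpha}$, condition \eqref{LS} holds with $\cC_0=\emptyset$, and $\cH^d(\cC_-)>0$. Every interval of small length $r$ contains an interval of length $cr/\log^2r$ that misses $F\cup\{0\}$. Hence
\begin{equation}\label{growth}
k(s+r)-k(s)\ge c\,(r/\log^2r)^{1+\alpha}\qquad\text{for }s\ge0\text{ and small }r>0.
\end{equation}

For $\alpha=1$, uniqueness fails by Theorem~\ref{levelset}(ii). By \eqref{growth}, the radius is H\"older continuous with every exponent below $\frac12$. So for solutions in $W$, the exponent $\frac12$ of \cite{BHL} cannot be lowered. We may also replace $k'$ by a smooth nonnegative function with the same zeros that equals $r$ near $0$ and for large $r$. Then $\phi\in C^\infty$ and $\phi_t=-1$, and uniqueness still fails.

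For $\alpha<1$, let $g(x)=k(|x|)$. By \eqref{growth}, $g_{y,r}(\xi)\to\infty$ whenever $\xi\cdot y>0$. So no $y\ne0$ is flat, and \eqref{IVP} is well posed by Lemma~\ref{L:Z}(ii) and \eqref{crit}. Thus Theorem~\ref{levelset}(ii) fails in $C^{1,\alpha}$ for every $\alpha<1$, and $\Sin$ cannot in general be read off from the tangent planes.
\end{example}

\begin{example}[A singular set that is not negligible]\label{ex2}
Let $0\le p<d$ and $0<q<1$ satisfy $p+2q>d$. Take self-similar Cantor sets $F\subset B_1\subset\R^d$ and $E\subset(t_0,T)$ of dimensions $p$ and $q$, with $F=\{0\}$ if $p=0$. They carry probability measures $\mu_F$ and $\mu_E$ that give mass at most $Cr^p$ and $Cr^q$ to balls of radius $r$. Let $\psi\ge0$ be a smooth function with zero set $F\times E$, and let $\phi=(|x|^2-4)\psi$. Then
\[
\cQ=\big(B_2\times(t_0,T)\big)\setminus(F\times E),\qquad\cC=\cC_0=F\times E,\qquad \cC_-=\emptyset .
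\]
Since $|E|=0$, Lemma~\ref{L:slice} gives $H_0=L^2(t_0,T;H_0^1(B_2))$.

The heat potential of $\mu=\mu_F\otimes\mu_E$ is at most $C\int_{s<t}(t-s)^{(p-d)/2}d\mu_E(s)$. This is bounded, because $q>(d-p)/2$. Let $\mu_\eps$ be a mollification of $\mu$, and solve $Lu_\eps=\mu_\eps$ in the full cylinder with zero initial and lateral values. By the maximum principle $0\le u_\eps\le C$, so $\|\nabla u_\eps\|^2\le(\mu_\eps,u_\eps)\le C$. A weak limit point $u\in H_0$ solves $Lu=\mu$ in the cylinder and vanishes near $t_0$. Thus $u\in W$ is a nonzero solution of \eqref{IVP} for the heat equation with zero data.

For $d\ge2$, take $p=d-2+3\eps$ and $q=1-\eps$. Then $\cC$ has dimension $d-1+2\eps$, so the dimension in Corollary~\ref{cases}(a) is optimal. For $d=1$, take $p=0$, $q>\frac12$ and $\psi=x^2+\psi_0(t)$, where $\psi_0\ge0$ is smooth with zero set $E$. All critical points are then nondegenerate, so Corollary~\ref{cases}(b) needs $d\ge2$.
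\end{example}

\appendix

\section{Proof of Lemma~\ref{L:C11}}\label{AppA}

We construct an element of $W_b$ that does not tend to zero above the critical points of $g$. Let $M>0$ be a Lipschitz constant of $\nabla g$, and let $c=1/(16M)$. For $\eps\ge0$ define on $U^+$
\[
\delta_\eps=(|\nabla g|^2+\eps^2)^{1/2},\qquad\psi_\eps=\frac{t-g}{\max\{t-g,\ c\,\delta_\eps^2\}},\qquad E_\eps=\{(x,t)\in U^+:t-g<c\,\delta_\eps^2\}.
\]
The function $\psi_\eps$ is locally Lipschitz in $U^+$, takes values in $[0,1]$, and equals $1$ outside $E_\eps$. On $E_\eps$ we have $|\nabla\psi_\eps|\le(c^{-1}+2M)\delta_\eps^{-1}$ and $\partial_t\psi_\eps=c^{-1}\delta_\eps^{-2}$. Integration in $t$ gives
\begin{equation}\label{vol}
\int_{E_\eps}\delta_\eps^{-2}\le c\,|B| .
\end{equation}
Let $\varphi\in C_c^\infty(U)$. For $\eps>0$ the function $\varphi^+\psi_\eps$ is Lipschitz on $\R^{d+1}$ and vanishes outside $\cQ$, so it belongs to $H_0$. By \eqref{vol} these functions are bounded in $H_0$. Their pointwise limit $u=\varphi^+\psi_0$ therefore belongs to $H_0$.

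To bound $u_t$ we prove that
\begin{equation}\label{Hardy}
\int_{E_0}\delta_0^{-2}\xi^2\le C\|\nabla\xi\|^2\qquad\text{for all }\xi\in C_c^\infty(U^+).
\end{equation}
Let $(x,t)\in E_0$, $\delta=|\nabla g(x)|>0$ and $r=\delta/(4M)$. On $B_r(x)$ we have $|\nabla g|\ge\frac34\delta$. If $x'\in B_r(x)$ and $(x'-x)\cdot\nabla g(x)\ge\delta r/2$, then
\[
g(x')\ge g(x)+\tfrac12\delta r-\tfrac12Mr^2=g(x)+\frac{3\delta^2}{32M}>t .
\]
So $\xi(\cdot,t)$ vanishes on a fixed fraction of $B_r(x)$. Poincar\'e's inequality gives $\int_{B_r(x)}\delta_0^{-2}\xi^2\,dx'\le C\int_{B_r(x)}|\nabla\xi|^2\,dx'$. By Besicovitch's theorem, each time slice of $E_0$ is covered by such balls with overlap bounded in terms of $d$. Summing and integrating in $t$ proves \eqref{Hardy}.

For $\xi\in C_c^\infty(\cQ)$, estimates \eqref{vol} and \eqref{Hardy} give
\[
\Big|\int_{U^+}\varphi\,\xi\,\partial_t\psi_0\Big|\le c^{-1}\Big(\int_{E_0}\delta_0^{-2}\Big)^{1/2}\Big(\int_{E_0}\delta_0^{-2}(\varphi^+\xi)^2\Big)^{1/2}\le C\|\xi\|_H .
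\]
Hence $u\in W_b$. If $\nabla g(y)=0$, then $u(y,t)=\varphi(y,t)$ for $t>g(y)$. By Lemma~\ref{L:cut}, $\rho_{u,u}(y)=\varphi(z(y))^2$ for almost all such $y$. On the other hand, \eqref{rho} and \eqref{local} show that $\rho_{u,u}=0$ a.e.\ outside $Z$. Since $\varphi$ is arbitrary, the lemma follows. \qed

\section{End of the proof of Corollary~\ref{cases}}\label{AppB}

In all three cases $S\subset\{\phi=0\}$, and the lateral boundary points with a horizontal tangent plane form a null set. Hence $\Sin=\Omega(t_0)\times\{t_0\}$ and $\Sout=\Omega(T)\times\{T\}$ up to null sets. By Lemma~\ref{L:slice}, $\cD\subset W$.

Let $\ell\in W'$ vanish on $\cD$. The map $u\mapsto(u,u_t)$ embeds $W$ isometrically in $H_0\times H_0^{-1}$. So $\ell(u)=\la f,u\ra+\la u_t,v\ra$ for some $f\in H_0^{-1}$ and $v\in H_0$. Taking $u\in C_c^\infty(\cQ)$ gives $v_t=f$. Thus $v\in W$ and $\ell=b(\cdot,v)$. Taking $u\in\cD$ in \eqref{Green}, with $\varphi=1$ near $\supp u$, gives $\gin v=0$ and $\gout v=0$. By Lemma~\ref{L:uniq}, $v$ lies in the ranges of both $G$ and $G^*$.

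Let $\chi(t)$ be smooth, equal to $0$ near $t_0$ and to $1$ near $T$. For any $u\in W$, Lemma~\ref{L:uniq} shows that $\chi u$ lies in the range of $G$ and $(1-\chi)u$ in the range of $G^*$. By Lemma~\ref{L:G}(i), $b(u,v)=0$. Hence $\ell=0$, and $\cD$ is dense in $W$.

For $u\in\cD$ and $t_0\le s<t\le T$ we have
\[
\big|\,\|u(t)\|_{\R^d}^2-\|u(s)\|_{\R^d}^2\big|=2\,|\la u_t,1_{(s,t)}u\ra|\le\|u\|_W^2 .
\]
Averaging over one of the two times gives $\max_t\|u(t)\|_{\R^d}^2\le(1+(T-t_0)^{-1})\|u\|_W^2$. The embedding follows by density. So does the formula for $b$, which is elementary on $\cD$. \qed

\end{document}
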